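\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{Uniform mixed Littlewood products and games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime. We show that, for every inhomogeneous shift, the exceptions in $\RR\times\QQ_p$ to a uniform
mixed Littlewood problem form a set which is winning and residual. For $p$-integral shifts this set has measure zero.
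This confirms two expectations of Schleischitz and solves his inhomogeneous problem for one prime. For several primes
we solve that problem for almost all shifts.
\end{abstract}

\subjclass[2020]{11J13, 11J20, 11J61, 11J83}
\keywords{Mixed Littlewood problem, uniform approximation, $(\alpha,\beta)$-game, potential game.}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

We study the simultaneous multiplicative approximation of a real number and of $p$-adic numbers. Let $S$ be a nonempty
finite set of primes, and let
$$Y_S=\RR\times\prod_{p\in S}\QQ_p,$$
a ring which contains $\QQ$ diagonally. For $w\in Y_S$ and $v\in\{\infty\}\cup S$, let $w_v$ be the $v$-coordinate of
$w$, and write $|w|_v$ for $|w_v|_v$. Put
$$N(w)=|w|_\infty\prod_{p\in S}|w|_p.$$
For a point $z\in Y_S$, a \emph{shift} $\theta\in Y_S$ and $Q\ge1$, set
$$m_\theta(z,Q)=\min\{N(qz-r-\theta):\ q,r\in\ZZ\setminus\{0\},\ |q|,|r|\le Q\}.$$
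The uniform mixed Littlewood problem asks whether $Qm_\theta(z,Q)\to0$ as $Q\to\infty$. Its set of exceptions is
$$\EE_S(\theta)=\bigcup_{c>0}\EE_{S,c}(\theta),\quad\text{where}\quad
\EE_{S,c}(\theta)=\{z\in Y_S:\limsup_{Q\to\infty}Qm_\theta(z,Q)\ge c\}.$$
When $S=\{p\}$ we drop $S$ from the notation.

The asymptotic form of this problem goes back to Einsiedler and Kleinbock \cite{EK}, who generalized the $p$-adic
Littlewood conjecture of de Mathan and Teuli\'e \cite{dMT}. The points $z\in Y$ with $\inf_QQm_0(z,Q)>0$ include certain
quadratic points \cite{BB}, but they form a set of Hausdorff dimension zero (see \cite{EK}, \cite{BBEK}). Uniform
versions of Littlewood's problem were considered by Bandi, Fregoli and Kleinbock \cite{BFK}. For two real numbers,
Schleischitz \cite{Sch1} found exceptions (see also \cite{Mo}), and these were shown to form a winning set in \cite{Win}.
Schleischitz then turned to the mixed problem, which for one prime and $\theta=0$ he calls (U.EK+).

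\begin{theorem}[{\cite[Theorems 2.1 and 2.2]{Sch2}}]
For every $S$, the set $\EE_{S,1}(0)$ contains a dense $G_\delta$ subset of $Y_S$.
\end{theorem}

He also treated the shift as an additional variable.

\begin{theorem}[{\cite[Theorem 3.5]{Sch2}}]
For every $S$, the set of pairs $(z,\theta)$ with $z\in\EE_{S,1/2}(\theta)$ contains a dense $G_\delta$ subset of
$Y_S\times Y_S$.
\end{theorem}

The following questions are left open in \cite{Sch2}.
\begin{itemize}
\item[(a)] Is $\EE(0)$ winning, and hence of full Hausdorff dimension? (\cite[\S1]{Sch2}.)
\item[(b)] Does $\EE(0)$ have measure zero? (\cite[\S1]{Sch2}.)
\item[(c)] Does $\EE_S(\theta)$ contain a dense $G_\delta$ set for each \emph{fixed} $\theta$?
(\cite[Problem 2]{Sch2}, where it is noted that the case of one prime is already unresolved.)
\end{itemize}
Our main theorem answers (a), and it answers (c) for one prime.

\begin{theorem}\label{T:main}
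Let $p$ be a prime. For every $\theta\in\RR\times\QQ_p$, the set $\EE(\theta)$ is $(8p)^{-1}$-winning. Moreover, there
is $c(p)>0$ such that $\EE_{c(p)}(\theta)$ contains a dense $G_\delta$ set for every $\theta$.
\end{theorem}

Here $Y$ carries the metric $\dist(w,w')=\max\{|w-w'|_\infty,|w-w'|_p\}$, for which it has Hausdorff dimension $2$.
The general properties of winning sets give the following.

\begin{corollary}\label{C:dim}
For every countable set $\Theta\subset Y$ and every nonempty open set $U\subset Y$,
$$\dim_H\Big(U\cap\bigcap_{\theta\in\Theta}\EE(\theta)\Big)=2.$$
\end{corollary}

The next theorem answers (b).

\begin{theorem}\label{T:null}
If $\theta_p\in\ZZ_p$ for at least one $p\in S$, then $\EE_S(\theta)$ has Haar measure zero.
\end{theorem}

The variant (U.EK) of \cite{Sch2} puts no bound on $|r|$. Its exceptions lie in $\EE(0)$, so they too form a null set.
Some integrality hypothesis is needed in Theorem \ref{T:null}, see \cite[Theorem 3.1]{Sch2}.

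For an arbitrary $S$, call a shift $\theta$ \emph{regular} if for every integer $n\ge1$,
\begin{equation}\label{E:regular}
\limsup_{X\to\infty}\ X\min_{D\in\ZZ,\ |D|\le X}(1+|D|)\prod_{p\in S}|D-n\theta_p|_p=\infty.
\end{equation}
This condition does not involve $\theta_\infty$.

\begin{theorem}\label{T:several}
If $\theta$ is regular, then $\EE_S(\theta)$ contains a dense $G_\delta$ set. Regularity holds for almost every
$(\theta_p)_{p\in S}$, and it holds whenever all $\theta_p$, $p\in S$, are irrational and algebraic.
\end{theorem}

Theorem \ref{T:several} is only a partial answer to (c) when $\#S\ge2$. It says nothing, for instance, about a shift
with an integer $p$-adic coordinate. We also do not decide whether $\EE_S(0)$ is winning for $\#S\ge2$, or whether
the exceptions to (U.EK) are winning.

\smallskip
\noindent{\it Relation with the space of lattices.}
For $z=(x,y)\in\RR\times\ZZ_p$, $Q\ge1$ and $e\ge0$, the set
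$$\{(u/Q,\ Qp^{-e}(ux-v)):\ (u,v)\in\ZZ^2,\ |uy-v|_p\le p^{-e}\}$$
is a unimodular lattice in $\RR^2$. Its short vectors give small values of $QN(uz-v)$. The asymptotic problem concerns
the two-parameter family of these lattices. The uniform problem concerns only finite one-parameter chains, one for each
$Q$ in a sparse sequence. This is why a game is available for the second problem.

\smallskip
\noindent{\it Organization of the paper.}
Section \ref{S:games} describes two games and reduces Theorem \ref{T:main} to Lemma \ref{L:main}. In Section
\ref{S:families} we divide the dangerous points for one value of $Q$ into families, and we attach strips to each family.
Section \ref{S:key} shows that these strips cover the dangerous regions, and Section \ref{S:proof} proves Lemma
\ref{L:main}. Theorems \ref{T:null} and \ref{T:several} are proved in the last two sections.

Two devices are taken from earlier work. Playing a potential game with one deletion for each class of rational points
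is the technique of \cite{NS} and \cite{GY}. Controlling an inhomogeneous problem through differences of its solutions
is used in \cite{ET} and \cite{ABV}. To combine them, we impose a homogeneous bound which becomes stronger as the
denominator decreases (Lemma \ref{L:hom}).

\section{Games}\label{S:games}

Until the end of Section \ref{S:proof} we take $S=\{p\}$. A ball in $Y$ is closed, and it comes with a specified center
and a specified radius $\rho(B)>0$. Write $B'\preceq B$ if the distance between the two centers is at most
$\rho(B)-\rho(B')$. This implies $B'\subset B$.

\subsection{$(\alpha,\beta)$-game}

Let $\alpha,\beta\in(0,1)$. In Schmidt's game \cite{Sc}, Bob and Alice take turns choosing balls
$$B_0\succeq A_0\succeq B_1\succeq A_1\succeq\cdots,\qquad \rho(A_i)=\alpha\rho(B_i),\quad
\rho(B_{i+1})=\beta\rho(A_i).$$
Bob chooses the balls $B_i$, and $B_0$ is arbitrary. The common point of all the balls is the \emph{outcome}. A set
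$W\subset Y$ is \emph{$(\alpha,\beta)$-winning} if Alice can force the outcome into $W$. It is \emph{$\alpha$-winning}
if this holds for all $\beta$. We use three standard facts.
\begin{enumerate}
\item An $(\alpha,\beta)$-winning set is dense.
\item The class of $\alpha$-winning sets is closed under countable intersections \cite[Theorem 2]{Sc}.
\item An $\alpha$-winning set meets every nonempty open subset of $Y$ in a set of Hausdorff dimension $2$.
\end{enumerate}
For (3), note that if $\beta$ is small and Alice's ball has radius $\rho$, then Bob has $L\gg_p\beta^{-2}$ legal replies
whose centers are at mutual distances at least $3\beta\rho$. Following all these replies against a winning strategy
gives a Cantor set of outcomes. By the mass distribution principle its dimension is at least
$\log L/\log(1/\alpha\beta)$, which tends to $2$ as $\beta\to0$. Thus Corollary \ref{C:dim} follows from Theorem
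\ref{T:main}.

\subsection{Strip potential game}

A \emph{strip of width} $\delta>0$ is a set
$$\{w\in Y:|w-\xi|_v\le\delta\},\qquad \xi\in Y,\quad v\in\{\infty,p\}.$$
The next game is a version, with a fixed contraction ratio, of the potential game of Fishman, Simmons and Urba\'nski
\cite[Appendix C]{FSU}. Its parameters are $R>1$, $\gamma>0$ and $\eta>0$. Bob chooses balls
$B_0\supset B_1\supset\cdots$ of radii $\rho_i=R^{-i}\rho_0$. After seeing $B_i$, Alice names finitely many strips,
whose widths $\delta$ must satisfy
\begin{equation}\label{E:legal}
\sum(\delta/\rho_i)^\gamma\le\eta.
\end{equation}
Bob is not required to avoid these strips. A set $W$ is \emph{$(R,\gamma,\eta)$-potential winning} if Alice can ensure
that the outcome lies either in $W$ or in a strip that she has named.

\begin{proposition}\label{P:games}
Let $\alpha=(8p)^{-1}$ and $\beta\in(0,1)$. Define $R,\gamma,\eta$ by
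$$R=(\alpha\beta)^{-1},\qquad R^\gamma=3/2,\qquad \eta=\alpha^\gamma/4.$$
Then every $(R,\gamma,\eta)$-potential winning set is $(\alpha,\beta)$-winning.
\end{proposition}

\begin{proof}
Alice feeds Bob's balls from the $(\alpha,\beta)$-game into her strategy for the potential game. Let $\Psi_i$ be the sum
of $(\delta/\rho_i)^\gamma$ over all strips which were named in rounds $0,\dots,i$ and which meet $B_i$. We show that
she can maintain
\begin{equation}\label{E:potential}
\Psi_i\le4\eta=\alpha^\gamma.
\end{equation}
For $i=0$ this follows from \eqref{E:legal}.

Assume \eqref{E:potential}, and let $w$ be the center of $B_i$. Choose $t\in\QQ_p$ with
$\rho_i/(2p)<|t|_p\le\rho_i/2$, and put $w'=w+(\rho_i/2,t)$. The balls of radius $\alpha\rho_i$ centered at $w$ and at
$w'$ are both legal moves, and $|w-w'|_v>4\alpha\rho_i$ for both places $v$. By \eqref{E:potential}, each strip counted
in $\Psi_i$ has width at most $\alpha\rho_i$, so it meets at most one of these two balls. Alice chooses one for which
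the strips meeting it contribute at most $\Psi_i/2$. Then
$$\Psi_{i+1}\le R^\gamma\Psi_i/2+\eta\le4\eta.$$

If the outcome belonged to a named strip of width $\delta$, then \eqref{E:potential} would give
$\delta\le\alpha\rho_i$ for all large $i$, which is impossible. So the outcome lies in the target set.
\end{proof}

\subsection{Reduction of Theorem \ref{T:main}}

\begin{lemma}\label{L:main}
For all $R>1$, $\gamma>0$ and $\eta>0$, there is $c=c(R,\gamma,\eta)>0$ such that $\EE_c(\theta)$ is
$(R,\gamma,\eta)$-potential winning for every $\theta\in Y$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:main}, assuming Lemma \ref{L:main}]
The first assertion follows from the lemma and Proposition \ref{P:games}. Now take $\beta=1/2$. We obtain $c>0$,
depending only on $p$, such that $\EE_c(\theta)$ is dense for every $\theta$. The function $m_\theta(\cdot,Q)$ is
continuous, so the sets
\begin{equation}\label{E:open}
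U_n=\bigcup_{Q\ge n}\{z:Qm_\theta(z,Q)>c/2\},\qquad n\ge1,
\end{equation}
are open. Each of them contains $\EE_c(\theta)$, and their intersection lies in $\EE_{c/2}(\theta)$. Hence we may take
$c(p)=c/2$.
\end{proof}

In Sections \ref{S:families}--\ref{S:proof}, the parameters $R,\gamma,\eta$ and the shift $\theta$ are fixed.

\section{Families of points and their strips}\label{S:families}

The function $N$ is multiplicative. If $u$ is a nonzero integer, then $N(u)$ is the largest divisor of $|u|$ prime to
$p$. In particular $N(u)\ge1$.

\begin{definition}
A \emph{family} is a finite set $\cC$ together with a point $\xi_P\in Y$ for each $P\in\cC$, an \emph{area}
$A\in(0,1]$ and a \emph{lead} $H\ge1$. It is \emph{separated at} $z\in Y$ if, for all distinct $P,P'\in\cC$,
\begin{equation}\label{E:separated}
\prod_{v\in\{\infty,p\}}\max\{|z-\xi_P|_v,|z-\xi_{P'}|_v\}>9R^2H^2A.
\end{equation}
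\end{definition}

Alice's aim for a family is to ensure that the outcome $z$ satisfies $N(z-\xi_P)\ge A$ for all $P\in\cC$.

\subsection{Constants and subdivisions}\label{SS:constants}

Choose $M\ge1$ so large that
\begin{equation}\label{E:M}
2\sum_{n=0}^\infty(n+2)(2^{n/8}M)^{-\gamma}\le\eta,
\end{equation}
and put
\begin{equation}\label{E:constants}
\kappa=\frac1{20R^2M^2},\qquad c=\frac{\kappa}{144R^2M^2}.
\end{equation}
These numbers depend only on $R,\gamma,\eta$.

Fix $Q\ge1$. The index $n$ will run over the integers $n\ge0$ with $2^n\le2Q$. Write
$$X_n=2^{1-n}Q\ge1,\qquad H_n=2^{n/8}M.$$
We define two kinds of families.

The family $\cR_n$ consists of the reduced fractions $P=v/u$ with
$$1\le u\le2Q,\qquad |v|\le2Q,\qquad X_n/2<N(u)\le X_n.$$
Its points are $\xi_P=v/u\in Y$, its lead is $H_n$, and its area is
$$A_n=\kappa2^{-n/2}X_n^{-2}.$$

For $0\le j\le n$, the family $\cP_{n,j}$ consists of the pairs $P=(q,r)\in\ZZ^2$ with
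$$0<|q|\le Q,\qquad|r|\le Q,\qquad|q|_p=p^{-j},\qquad X_n/4<N(q)\le X_n/2.$$
Its points are $\xi_P=(r+\theta)/q$, its lead is $H_n$, and its area is
$$A'_n=\frac{4c}{QX_n}.$$

\begin{lemma}\label{L:subdivision}
\
\begin{enumerate}
\item Every reduced fraction $v/u$ with $1\le u\le2Q$ and $|v|\le2Q$ lies in some $\cR_n$.
\item Every pair $(q,r)\in\ZZ^2$ with $0<|q|\le Q$ and $|r|\le Q$ lies in some $\cP_{n,j}$.
\item Each of these families satisfies $H^2A\le(2Q)^{-1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $1\le N(u)\le2Q=X_0$. For (2), since $1\le N(q)\le X_0/2$, there is an index $n$ with
$X_n/4<N(q)\le X_n/2$. If $|q|_p=p^{-j}$, then
$$p^j=|q|/N(q)<4Q/X_n=2^{n+1},$$
so $j\le n$. For (3), we use $X_n\ge1$, $2^nX_n=2Q$, $M^2\kappa\le1$ and $8M^2c\le1$. They give
\begin{align*}
H_n^2A_n&=M^2\kappa2^{-n/4}X_n^{-2}\le(2^nX_n)^{-1/4}=(2Q)^{-1/4},\\
H_n^2A'_n&=\frac{8M^2c\,2^{n/4}}{2QX_n}\le(2Q)^{-3/4}.\qedhere
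\end{align*}
\end{proof}

\subsection{Separation}

In this subsection, $s$ and $t$ denote the real factor and the $p$-adic factor on the left side of \eqref{E:separated}.

\begin{lemma}\label{L:sepR}
Each $\cR_n$ is separated at every $z\in Y$.
\end{lemma}

\begin{proof}
For distinct $v/u,\ v'/u'\in\cR_n$ we have
$$2st\ge N\Big(\frac vu-\frac{v'}{u'}\Big)=\frac{N(vu'-v'u)}{N(u)N(u')}\ge X_n^{-2}.$$
On the other hand, $9R^2H_n^2A_n=\frac9{20}2^{-n/4}X_n^{-2}<\frac12X_n^{-2}$.
\end{proof}

The families $\cP_{n,j}$ need not be separated everywhere. We show that they are separated at every $z$ for which
\begin{equation}\label{E:good}
N(z-\xi_P)\ge A_l\qquad\text{for all indices $l$ and all }P\in\cR_l.
\end{equation}

\begin{lemma}\label{L:hom}
Assume \eqref{E:good}. If $(u,v)\in\ZZ^2\setminus\{0\}$ satisfies $|u|,|v|\le2Q$ and $N(u)\le X_n$, then
$$N(uz-v)>\frac{\kappa2^{n/2}}{4Q}.$$
\end{lemma}

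\begin{proof}
If $u=0$, the left side is at least $1$ and the right side is less than $1$. Otherwise, let $v_0/u_0$ be the reduced
form of $v/u$. It belongs to some $\cR_l$, and
$$X_l/2<N(u_0)\le N(u)\le X_n$$
shows that $l\ge n$. Therefore
$$N(uz-v)=N(u)N(z-v_0/u_0)>\frac{X_lA_l}2=\frac{\kappa2^{l/2}}{4Q}\ge\frac{\kappa2^{n/2}}{4Q}.\qedhere$$
\end{proof}

\begin{lemma}\label{L:sepP}
If $z$ satisfies \eqref{E:good}, then each $\cP_{n,j}$ is separated at $z$.
\end{lemma}

\begin{proof}
Take distinct $P=(q,r)$ and $P'=(q',r')$ in $\cP_{n,j}$, and put $(u,v)=(q-q',r-r')$. Since
$|q|,|q'|\le p^jX_n/2$ and $|u|_p\le p^{-j}$, we have $N(u)\le X_n$. The shift cancels in the identity
$$uz-v=q(z-\xi_P)-q'(z-\xi_{P'}).$$
Hence $|uz-v|_\infty\le p^jX_ns$ and $|uz-v|_p\le p^{-j}t$. By Lemma \ref{L:hom} and \eqref{E:constants},
$$st>\frac{\kappa2^{n/2}}{4QX_n}\ge\frac{\kappa2^{n/4}}{4QX_n}=9R^2H_n^2A'_n.\qedhere$$
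\end{proof}

\subsection{Attaching strips}\label{SS:strips}

Let $\cC$ be a family with area $A$ and lead $H$, and let $B$ be a ball of radius $\rho$. For $v\in\{\infty,p\}$, let
$\bar v$ be the other place. Define $\cC_v(B)$ to be the set of $P\in\cC$ for which some $w\in B$ satisfies
\begin{equation}\label{E:box}
|w-\xi_P|_v\le\rho/H\quad\text{and}\quad|w-\xi_P|_{\bar v}\le RHA/\rho.
\end{equation}
If $\cC_v(B)$ is nonempty, we select any one element $P$ of it, and we \emph{attach} to the pair $(\cC,B)$ the strip
$$\{w\in Y:|w-\xi_P|_v\le\rho/H\}.$$
In this way at most two strips, each of width $\rho/H$, are attached to $(\cC,B)$.

\section{A key proposition}\label{S:key}

\begin{proposition}\label{P:key}
Let $B_a\supset B_{a+1}\supset\dots\supset B_b$ be balls with radii $\rho_i=R^{a-i}\rho_a$, and let $z\in B_b$. Let
$\cC$ be a family with area $A$ and lead $H$ which is separated at $z$. Let $D\ge1$ be such that
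$\dist(z,\xi_P)\le D$ for all $P\in\cC$, and assume that
\begin{equation}\label{E:window}
H^2A\le\rho_a^2\quad\text{and}\quad\rho_b<A/D.
\end{equation}
If $N(z-\xi_P)<A$ for some $P\in\cC$, then $z$ lies in a strip attached to $(\cC,B_i)$ for some $i$ with $a\le i\le b$.
\end{proposition}

\begin{proof}
Choose $v$ with $|z-\xi_P|_v\le|z-\xi_P|_{\bar v}$, and put
$$\ell=\max\{|z-\xi_P|_{\bar v},\sqrt A\},\qquad\delta=A/\ell.$$
Then $A/D\le\delta\le\sqrt A$. We also have $|z-\xi_P|_v\le\delta$. Indeed, this follows from the choice of $v$ if
$\ell=\sqrt A$, and from $N(z-\xi_P)<A$ otherwise.

By \eqref{E:window} we have $\rho_b<H\delta\le\rho_a$. So there is $i$ with $a\le i<b$ and
\begin{equation}\label{E:time}
\rho_i/R<H\delta\le\rho_i.
\end{equation}
It follows that $\delta\le\rho_i/H$ and $\ell<RHA/\rho_i$. Thus \eqref{E:box} holds for $B_i$ with $w=z$, and
$P\in\cC_v(B_i)$. If $P$ is the selected element of $\cC_v(B_i)$, then $z$ lies in the attached strip.

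Suppose instead that the selected element is some $P'\ne P$. The diameter of $B_i$ is at most $2\rho_i$. By
\eqref{E:box}, both $\xi=\xi_P$ and $\xi=\xi_{P'}$ therefore satisfy
$$|z-\xi|_v\le3\rho_i,\qquad|z-\xi|_{\bar v}\le RHA/\rho_i+2\rho_i.$$
By \eqref{E:time} we have $\rho_i<RH\sqrt A$. So the left side of \eqref{E:separated} is at most
$$3RHA+6\rho_i^2\le9R^2H^2A.$$
This contradicts the separation of $\cC$ at $z$.
\end{proof}

\section{Proof of Lemma \ref{L:main}}\label{S:proof}

\begin{proof}[Proof of Lemma \ref{L:main}]
Let $c$ be as in \eqref{E:constants}. Alice divides the game into consecutive finite stages. Suppose that the $h$-th
stage begins with Bob's ball $B_a$. She chooses $Q=Q_h\ge h$ with $(2Q)^{-1/4}\le\rho_a^2$, and she forms the finitely
many families $\cR_n$ and $\cP_{n,j}$ for this $Q$. Let $D\ge1$ bound the distances between the points of $B_a$ and the
points of these families. Choose $b>a$ such that $\rho_b<A/D$ for the area $A$ of every family. The stage consists of the
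rounds $a,\dots,b$. By Lemma \ref{L:subdivision}(3), condition \eqref{E:window} holds for every family.

In round $i$ of this stage, Alice names all strips attached to the pairs $(\cR_n,B_i)$ and $(\cP_{n,j},B_i)$. For each
$n$ there are $n+2$ families, and each contributes at most two strips of width $\rho_i/H_n$. By \eqref{E:M} the move is
legal.

Suppose that the outcome $z$ lies in no named strip, and consider any stage. By Lemma \ref{L:sepR} and Proposition
\ref{P:key}, the point $z$ satisfies \eqref{E:good}. By Lemma \ref{L:sepP}, we may now apply Proposition \ref{P:key} to
the families $\cP_{n,j}$ as well. For each $P=(q,r)\in\cP_{n,j}$ it gives
$$N(qz-r-\theta)=N(q)N(z-\xi_P)>\frac{X_nA'_n}4=\frac cQ.$$
By Lemma \ref{L:subdivision}(2), we have $Q_hm_\theta(z,Q_h)>c$ for every $h$. Therefore $z\in\EE_c(\theta)$.
\end{proof}

\section{Proof of Theorem \ref{T:null}}\label{S:null}

Fix $p\in S$ with $\theta_p\in\ZZ_p$. For a given $z$, the factors of $N(qz-r-\theta)$ at the other primes are bounded
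independently of $q$ and $r$. So we may assume that $S=\{p\}$. For $h\ge0$ we have
$$m_\theta(p^hz,Q)\ge m_\theta(z,p^hQ),$$
so $p^h\EE(\theta)\subset\EE(\theta)$. It is therefore enough to treat the Borel set
$\EE(\theta)\cap(\RR\times\ZZ_p)$. We fix a real number $x\ne0$ and show that $(x,y)\notin\EE(\theta)$ for almost every
$y\in\ZZ_p$. Probabilities refer to the Haar probability measure on $\ZZ_p$.

Let $Q=2^n$ with $n$ large, and let $I$ be the set of integers $e$ with $Q\le p^e\le Q^{3/2}$. Thus $\#I\asymp_pn$. For
$e\ge0$, define a lattice and a norm on $\RR^2$ by
\begin{align*}
L_e&=\{(u,v)\in\ZZ^2:|uy-v|_p\le p^{-e}\},\\
\|(u,v)\|_e&=\max\{|u|/Q,\ Qp^{-e}|ux-v|\}.
\end{align*}
The lattice has covolume $p^e$, and the unit ball has area $4p^e$. Call $e$ \emph{thin} if $L_e$ has a nonzero vector $w$
with $\|w\|_e<1/(p+1)$, and \emph{thick} otherwise. Which case holds depends only on $y$ modulo $p^e$.

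\begin{lemma}\label{L:thin}
Let $\ell\ge1$ be an integer. The probability that $e,e+1,\dots,e+\ell$ are all thin for some $e\in I$ is
$O(n^2p^{-\ell})$.
\end{lemma}

\begin{proof}
Suppose that $(u,v)$ and $(u',v')$ witness that $f$ and $f+1$ are thin, respectively. Both vectors lie in $L_f$, so $p^f$
divides their determinant. But
$$|uv'-u'v|\le|u'||ux-v|+|u||u'x-v'|<\frac{p^f+p^{f+1}}{(p+1)^2}<p^f.$$
Hence the two vectors are proportional.

Now let $e,\dots,e+\ell$ be thin, with $e\in I$. The witnesses are all integer multiples of one primitive vector $(u,v)$.
Here $u\ne0$, because a nonzero vector $(0,v')\in L_e$ has norm at least $Q$. Let $p^a$ be the exact power of $p$ dividing
the multiplier at level $e+\ell$. Then
$$1\le|u|\le Qp^{-a},\qquad|ux-v|\le p^e/Q,\qquad|uy-v|_p\le p^{a-e-\ell}.$$
The first condition gives $p^a\le Q\le p^e$. So the third condition and primitivity force $p\nmid u$. For a given
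$(u,v)$, the third condition therefore has probability $p^{a-e-\ell}$. The number of pairs satisfying the first two
conditions is at most
$$2Qp^{-a}(2p^e/Q+1)\le6p^{e-a}.$$
Summing over the $O(n^2)$ possible pairs $(e,a)$ proves the lemma.
\end{proof}

Put $K=p(p+1)$ and $C=(2K+1)(|x|+1)$.

\begin{lemma}\label{L:thick}
Let $n$ be large in terms of $p$, $x$ and $\theta$, and let $J\ge1$ be an integer. Condition on a residue class of $y$
modulo $p^e$ for which $e\in I$ is thick. Then some subclass modulo $p^{e+J}$ consists of points $y$ with
\begin{equation}\label{E:success}
m_\theta((x,y),CQ)\le Kp^{-J}/Q.
\end{equation}
\end{lemma}

\begin{proof}
By Minkowski's second theorem, the successive minima of $L_e$ for $\|\cdot\|_e$ have product at most $1$. So both are at
most $p+1$, and every point of $\RR^2$ is within distance $K$ of any given coset of $pL_e$.

Choose an integer $r_1\equiv y-\theta_p\pmod{p^e}$. Take $(q,r)\in(1,r_1)+pL_e$ within distance $K$ of the point
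$((K+1)Q,\ (K+1)Qx-\theta_\infty)$. Then $q\equiv1\pmod p$, and
$$Q\le q\le(2K+1)Q,\qquad|qx-r-\theta_\infty|\le Kp^e/Q,\qquad|qy-r-\theta_p|_p\le p^{-e}.$$
Since $p^e/Q\le\sqrt Q$ and $x\ne0$, we have $0<|r|\le CQ$ for large $n$. The class
$y\equiv(r+\theta_p)/q\pmod{p^{e+J}}$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:null}]
Fix $J$ and reveal the digits of $y$ in order. Let $e_1$ be the first thick element of $I$. Given $e_i$, let $e_{i+1}$ be
the first thick element of $I$ which is at least $e_i+J$, if there is one. At each $e_i$ we perform a trial, which
succeeds if $y$ lies in the subclass given by Lemma \ref{L:thick}. The event $\{e_i=e\}$, and on it the results of all
earlier trials, are determined by $y$ modulo $p^e$. Given this information, the $i$-th trial succeeds with probability
$p^{-J}$. Hence the probability that at least $T$ trials take place and the first $T$ fail is at most $(1-p^{-J})^T$.

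Take $\ell=\lceil\sqrt n\,\rceil$. Outside the event of Lemma \ref{L:thin}, at least
$T_n=\lfloor\#I/(\ell+J)\rfloor$ trials take place, and $T_n\gg_{p,J}\sqrt n$ for large $n$. So \eqref{E:success} fails
with probability at most
$$O(n^2p^{-\sqrt n})+(1-p^{-J})^{T_n},$$
which is summable in $n$. By the Borel--Cantelli lemma, almost every $y$ satisfies \eqref{E:success} for all large $n$.
Since $m_\theta(z,\cdot)$ is nonincreasing, for these $y$ we get
$$\limsup_{Q\to\infty}Qm_\theta((x,y),Q)\le2CKp^{-J}.$$
Letting $J\to\infty$ and applying Fubini's theorem completes the proof.
\end{proof}

\section{Proof of Theorem \ref{T:several}}\label{S:several}

In this section $S$ is arbitrary. As in \cite[\S7]{Sch2}, we use points close to one rational number at all places. Here,
however, $Q$ is much larger than the height of that number.

\begin{proof}[Proof of Theorem \ref{T:several}]
Let $\theta$ be regular. By \eqref{E:regular}, each $\theta_p$ with $p\in S$ is irrational. If $\theta_\infty$ is
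irrational, put $c=1$. If $\theta_\infty=a/b$ in lowest terms with $b\ge1$, put
$$c=\frac1{2b}\prod_{p\in S}|a/b-\theta_p|_p>0.$$
We show that every nonempty open set $U\subset Y_S$ contains, for arbitrarily large $Q$, a point $z$ with
$Qm_\theta(z,Q)\ge c$. The open sets \eqref{E:open} are then dense, and their intersection lies in $\EE_S(\theta)$.

By weak approximation, $U$ contains a reduced fraction $m/n$ with $n\ge1$. For $(q,r)\in\ZZ^2$ write $D=qm-rn$, so that
$|D|\le(|m|+n)Q$ when $|q|,|r|\le Q$. For integers $D\ne n\theta_\infty$ we have
$|D-n\theta_\infty|\gg_{n,\theta}1+|D|$. By \eqref{E:regular}, there are therefore arbitrarily large $Q$ such that
\begin{equation}\label{E:D}
N(D/n-\theta)\ge2c/Q\qquad\text{whenever }D\ne n\theta_\infty\text{ and }|D|\le(|m|+n)Q.
\end{equation}

If $n\theta_\infty\notin\ZZ$, then $z=m/n$ satisfies $Qm_\theta(z,Q)\ge2c$.

Otherwise $\theta_\infty=a/b$ with $b\mid n$. Take $z_p=m/n$ for $p\in S$, and $z_\infty=m/n+1/(2nQ)$. This point lies
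in $U$ when $Q$ is large. Let $0<|q|\le Q$ and $|r|\le Q$. If $D\ne n\theta_\infty$, then
$$|qz_\infty-r-\theta_\infty|\ge|D/n-\theta_\infty|-\frac1{2n}\ge\frac12|D/n-\theta_\infty|,$$
and \eqref{E:D} gives $N(qz-r-\theta)\ge c/Q$. If $D=n\theta_\infty$, then $n/b$ divides $qm$, and hence divides $q$. In
this case
$$N(qz-r-\theta)=\frac{|q|}{2nQ}\prod_{p\in S}|a/b-\theta_p|_p\ge\frac cQ.$$
This proves the first assertion.

For the remaining assertions, note that $\theta$ is regular if all $\theta_p$, $p\in S$, are irrational and, for each
$n\ge1$,
\begin{equation}\label{E:sufficient}
\prod_{p\in S}|D-n\theta_p|_p\gg_{n,\theta}|D|^{-3/2}\qquad\text{for all large }|D|.
\end{equation}
Fix $n$ and a bounded subset of $\prod_{p\in S}\QQ_p$. The points of this subset at which the product in
\eqref{E:sufficient} is less than $|D|^{-3/2}$ have measure $O(|D|^{-3/2}(\log|D|)^{\#S-1})$. This bound is summable in
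$D$, so almost every $(\theta_p)_{p\in S}$ is regular.

Finally, suppose that the $\theta_p$ are irrational and algebraic. We use the Roth--Ridout theorem in the following form
\cite[Theorem 6.2.3]{BG}. If $\zeta_v\in\QQ_v$ is algebraic for each $v\in\{\infty\}\cup S$, then only finitely many
$\xi\in\QQ$ satisfy
$$\prod_{v\in\{\infty\}\cup S}\min\{1,|\xi-\zeta_v|_v\}\le\mathrm{ht}(\xi)^{-5/2},$$
where $\mathrm{ht}$ is the multiplicative height. Take $\zeta_\infty=0$, $\zeta_p=1/(n\theta_p)$ and $\xi=1/D$. The real
factor is $1/|D|$, and
$$\min\{1,|1/D-\zeta_p|_p\}\ll_{n,\theta}|D-n\theta_p|_p.$$
This gives \eqref{E:sufficient}.
\end{proof}

\end{document}
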